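\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\der}{Der}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The diameter of the independence graph of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elements of a group $G$ are adjacent in the independence graph if some minimal generating set of $G$ contains both. Let $\Delta(G)$ be this graph with its isolated vertices removed. We prove that $\Delta(G)$ has diameter at most $2$ if $G$ is finite and at most $3$ if $G$ is finitely generated, and that both bounds are attained. We also give negative answers to two questions of Lucchini.
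\end{abstract}
\maketitle

\section{Introduction}

In the generating graph of a finite group $G$, the edges are the pairs of elements that generate $G$. After the isolated vertices are removed, this graph has diameter at most $3$ when $G$ is soluble \cite{diam}, and at most $2$ when every proper quotient of $G$ is cyclic \cite{bgh}. There is no bound in general: the diameter is unbounded on direct powers of simple groups \cite{CL2}.

Lucchini \cite{ind} introduced a larger graph, which is of interest however many generators $G$ needs. Its definition makes sense for every finitely generated group $G$. Call a generating set \emph{minimal} if none of its elements can be omitted. The \emph{independence graph} $\Gamma(G)$ has vertex set $G$, and its edges are the pairs of distinct elements that extend to a minimal generating set. As in \cite{ind}, we write $V(G)$ for the set of non-isolated vertices and $\Delta(G)$ for the subgraph induced on $V(G)$.

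The main theorem of \cite{ind} says that $\Delta(G)$ is connected when $G$ is finite. Its proof uses the classification of finite simple groups, through \cite{bgk}, and no bound on the diameter is given. Later, Freedman, Lucchini, Nemmi and Roney-Dougal \cite{flnr} determined the finite groups for which $\Gamma(G)$ is the complement of the power graph, and Lucchini and Nemmi \cite{rank} proved connectivity for the analogous graph defined by the generating sets of smallest size $d(G)$, provided that $d(G)\geq 3$. To our knowledge, no bound on the diameter of $\Delta(G)$ valid for all finite groups has appeared. We obtain the best possible one from the following theorem.

\begin{thm}\label{main}
Let $G$ be a finite non-cyclic group and let $p$ be the smallest prime dividing $|G|$. Then every set of at most $p$ vertices of $\Delta(G)$ has a common neighbour. In particular, any two vertices of $\Delta(G)$ have a common neighbour.
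\end{thm}

For no prime $p$ can we allow $p+1$ vertices: take generators of the $p+1$ subgroups of order $p$ in $C_p\times C_p$. The graph $\Delta(G)$ has no vertices if $G$ is trivial or cyclic of prime-power order, and for all the other finite groups we can give its exact diameter.

\begin{cor}\label{diameter}
Let $G$ be a non-trivial finite group which is not cyclic of prime-power order. The diameter of $\Delta(G)$ is $1$ if $G$ is an elementary abelian $2$-group, and $2$ otherwise.
\end{cor}

Finiteness turns out to be unnecessary for connectivity, but necessary for the bound $2$.

\begin{thm}\label{fg}
If $G$ is a finitely generated group, then $\Delta(G)$ is connected and any two of its vertices are at distance at most $3$. There exists a finitely generated group $G$ for which $\Delta(G)$ has diameter $3$.
\end{thm}

The upper bound in Theorem \ref{fg} is elementary, so it also gives a proof of \cite[Theorem 1]{ind} that does not depend on the classification. For insoluble groups, the proof of Theorem \ref{main} does use the classification, through a theorem of Burness and Guralnick \cite{bg} on the minimal degree of primitive groups.

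Finally, let $\Delta_u(G)$ be defined like $\Delta(G)$, using only the minimal generating sets of size $u$. This graph is connected when $G$ is finite and soluble \cite[Theorem 2]{ind}. In \cite[Section 5]{ind} it is asked whether $\Delta_u(G)$ is connected for every finite group, and whether $\Delta(G)$ is Hamiltonian for every finite non-cyclic group. In Section \ref{last} we show that both answers are negative.

\section{Proof of Theorem \ref{main}}

We say that a subgroup \emph{avoids} a set $X$ if it contains no element of $X$. The first two lemmas do not require $G$ to be finite.

\begin{lemma}\label{criterion}
Let $G$ be a finitely generated group. Two elements $x$ and $y$ are adjacent in $\Gamma(G)$ if and only if there is a subgroup $K$ such that
$$\langle K,x,y\rangle=G,\qquad \langle K,x\rangle\neq G,\qquad \langle K,y\rangle\neq G.$$
In particular, if $N$ is normal in $G$ and $xN$, $yN$ are adjacent in $\Gamma(G/N)$, then $x$, $y$ are adjacent in $\Gamma(G)$.
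\end{lemma}
\begin{proof}
If $x\neq y$ lie in a minimal generating set $X$, take $K=\langle X\setminus\{x,y\}\rangle$. Conversely, given $K$, we have $x\neq y$, and there is a finite subset $Z$ of $K$ with $\langle Z,x,y\rangle=G$. If $Z$ is as small as possible, then $Z\cup\{x,y\}$ is a minimal generating set. The last assertion follows by taking preimages.
\end{proof}

\begin{lemma}\label{key}
Let $M$ be a maximal subgroup of a finitely generated group $G$.
\begin{enumerate}
\item If $x\notin M$ and $\langle x\rangle\neq G$, then $M$ has a proper subgroup $K_x$ such that $x$ is adjacent to every element of $M\setminus K_x$.
\item Suppose that $M$ avoids a subset $X$ of $V(G)$. If $|X|\leq 2$, or if $G$ is finite and $|X|$ is at most the smallest prime divisor $p$ of $|G|$, then the elements of $X$ have a common neighbour in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the family of subgroups $K\leq M$ with $\langle K,x\rangle\neq G$. It contains the trivial subgroup and does not contain $M$. Since $G$ is finitely generated, it is closed under unions of chains, so it has a maximal member $K_x$. If $z\in M\setminus K_x$, then $\langle K_x,z\rangle\leq M$, and $\langle K_x,z,x\rangle=G$ by maximality. Now (1) follows from Lemma \ref{criterion}.

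For (2), we need $M\neq\bigcup_{x\in X}K_x$. No group is the union of two proper subgroups, and in the finite case the union has at most $1+p(|M|/p-1)<|M|$ elements.
\end{proof}

Every proper subgroup of a finitely generated group lies in a maximal subgroup, so the two lemmas give
\begin{equation}\label{vertices}
V(G)=\{x\in G\mid x\notin\frat(G)\text{ and }\langle x\rangle\neq G\}.
\end{equation}
For finite groups, \eqref{vertices} and the last assertion of Lemma \ref{criterion} are already in \cite[Section 2]{ind}.

The next lemma provides edges that are not visible in a quotient. Its proof is based on the counting argument of Gasch\"utz \cite{gas}, in the form relative to a fixed subset that is used in \cite{CL3}.

\begin{lemma}\label{transfer}
Let $B$ be a normal subgroup of a finite group $G$, let $x\in B$ and let $z\in G$ with $zB\notin\frat(G/B)$. If some maximal subgroup $M$ of $G$ contains $z$ but not $x$, then $x$ and $z$ are adjacent.
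\end{lemma}
\begin{proof}
Put $r=|G|$. Fix $X\subseteq G$ and let $\mathcal H$ be the set of subgroups $H$ with $X\subseteq H$ and $HB=G$. Suppose that $g=(g_1,\dots,g_r)\in G^r$ satisfies $\langle g_1,\dots,g_r,X\rangle B=G$. For $H\in\mathcal H$, let $\phi_g(H)$ be the number of $(b_1,\dots,b_r)\in B^r$ with $\langle g_1b_1,\dots,g_rb_r,X\rangle=H$. Each coset $g_iB$ meets $H$ in $|H\cap B|$ elements, so
$$\sum_{L\in\mathcal H,\ L\leq H}\phi_g(L)=|H\cap B|^r.$$
By induction on $|H|$, the number $\phi_g(H)$ does not depend on $g$. Write $\Phi(X)=\phi_g(G)$.

Since $x\in B\setminus M$, we have $MB=G$. So we may compute $\Phi(\{z\})$ and $\Phi(\{z,x\})$ from a tuple $g$ that generates $M$. Every element of $B^r$ counted by the first number is counted by the second, and $(1,\dots,1)$ is counted only by the second. Hence $\Phi(\{z,x\})>\Phi(\{z\})$.

By hypothesis there is a maximal subgroup $M^*$ with $B\leq M^*$ and $z\notin M^*$. As $\langle M^*,z\rangle=G$, we may also compute the two numbers from a tuple $g$ that generates $M^*$. The strict inequality yields $b_1,\dots,b_r\in B$ such that $K=\langle g_1b_1,\dots,g_rb_r\rangle$ satisfies $\langle K,z,x\rangle=G$ and $\langle K,z\rangle\neq G$. Moreover $\langle K,x\rangle\leq M^*$, so Lemma \ref{criterion} applies.
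\end{proof}

To use these lemmas we need maximal subgroups avoiding given elements. In the presence of a non-abelian minimal normal subgroup we rely on the following consequence of a theorem of Burness and Guralnick, which extends earlier work of Guralnick and Magaard \cite{gm}.

\begin{lemma}\label{mindeg}
Let $G$ be a finite primitive permutation group on $\Omega$ with non-abelian socle, and suppose that a non-trivial element of $G$ fixes at least half of the points. Then $\soc G=S^t$ acts coordinatewise on $\Omega=\Lambda^t$, where $t\geq 1$ and $S$ is a simple group acting transitively on $\Lambda$, and one of the following holds:
\begin{enumerate}
\item $S=\alt(n)$ and $\Lambda$ is the set of $\ell$-subsets of $\{1,\dots,n\}$, with $1\leq\ell<n/2$;
\item $S=\mathrm{Sp}_{2h}(2)$ with $h\geq 3$, or $S=\Omega^+_{2h}(2)$ with $h\geq 4$, and $|\Lambda|=2^{h-1}(2^h-1)$;
\item $S=\Omega^-_{2h}(2)$ with $h\geq 3$, and $|\Lambda|=(2^h+1)(2^{h-1}-1)$.
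\end{enumerate}
\end{lemma}
\begin{proof}
The primitive groups with a non-trivial element moving fewer than two thirds of the points are listed in \cite[Theorem 4]{bg}. As $G$ is not affine, we have $G\leq L\wr\sym(t)$ in product action on $\Lambda^t$ and $\soc G=(\soc L)^t$, where $t\geq 1$ and $L\leq\sym(\Lambda)$ is one of the almost simple groups in parts (i)--(iv) of that theorem. An element outside $L^t$ fixes at most $|\Lambda|^{t-1}$ points, and the proportion of points fixed by $(l_1,\dots,l_t)\in L^t$ is the product of the proportions fixed by the $l_i$. So $L$ has minimal degree at most $|\Lambda|/2$. Part (i) is our case (1). The minimal degrees in parts (ii) and (iii) exceed $|\Lambda|/2$. Those in part (iv) are given in \cite[Table 2]{bg}, and exceed $|\Lambda|/2$ except in our cases (2) and (3), where $\Omega_6^-(2)$ appears as $\mathrm{U}_4(2)$.
\end{proof}

\begin{lemma}\label{monolithic}
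Let $G$ be a finite group with a unique minimal normal subgroup $N$, and assume that $N$ is non-abelian. Then any two non-trivial elements of $G$ are avoided by a common maximal subgroup.
\end{lemma}
\begin{proof}
Write $N=S_1\times\dots\times S_t$, with each $S_i$ isomorphic to a simple group $S$. We choose a subgroup $1<T<S$ as follows.
\begin{itemize}
\item If $S=\alt(n)$ with $n$ prime, $T$ is a Sylow $n$-subgroup.
\item If $S=\alt(6)$, $T$ is a Sylow $3$-subgroup.
\item If $S=\alt(n)$ with $n=ab>6$ and $a,b>1$, $T$ is the stabilizer in $S$ of a partition into $b$ parts of size $a$.
\item If $S$ occurs in case (2) or (3) of Lemma \ref{mindeg}, $T$ is a Sylow subgroup for a prime dividing $|\Lambda|$. These simple groups are pairwise non-isomorphic and not alternating, so $|\Lambda|$ is determined by $S$.
\item Otherwise $T$ is any non-trivial Sylow subgroup.
\end{itemize}
In each case every automorphism of $S$ maps $T$ to an $S$-conjugate of $T$. Moreover $T$ has no fixed point in any action of $S$ listed in Lemma \ref{mindeg}. Indeed, in the first and third cases $T$ is transitive on $\{1,\dots,n\}$, while in the second and fourth it is a Sylow subgroup for a prime dividing $|\Lambda|$ (for $\alt(6)$ the degrees are $6$ and $15$).

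Let $P=T_1\times\dots\times T_t$, where $T_i$ is a copy of $T$ in $S_i$. The Frattini argument gives $G=N\,N_G(P)$. Since $1<P<N$, the subgroup $N_G(P)$ is proper and lies in a maximal subgroup $M$. Then $N\not\leq M$, so $G$ acts faithfully and primitively on the set $\Omega$ of cosets of $M$. If a non-trivial element fixed at least half of $\Omega$, then $\Omega=\Lambda^t$ would be as in Lemma \ref{mindeg}. Since $P$ fixes a point of $\Omega$, the group $T_1$ would fix a point of $\Lambda$, against our choice.

Thus every non-trivial element moves more than half of $\Omega$. Any two of them move a common point, and the stabilizer of this point avoids both.
\end{proof}

\begin{lemma}\label{avoid}
Let $G$ be a finite group with $\frat(G)=1$, let $N$ be a minimal normal subgroup of $G$ and put $F/N=\frat(G/N)$. Let $p$ be the smallest prime dividing $|G|$. If $X\subseteq F\setminus\{1\}$ and $|X|\leq p$, then $X$ is avoided by a maximal subgroup $M$ with $MN=G$.
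\end{lemma}
\begin{proof}
If $X$ is empty, this follows from $\frat(G)=1$. Otherwise the condition $MN=G$ is automatic, since the maximal subgroups containing $N$ contain $F$. We distinguish two cases.

a) $N$ is non-abelian. Then $p=2$ by the Feit--Thompson theorem. Let $C=C_G(N)$. We claim that $F\cap C=1$. This normal subgroup meets $N$ trivially, so it embeds in $F/N$ and is nilpotent. If it is non-trivial, it contains an abelian minimal normal subgroup $A$ of $G$. Choose a maximal subgroup $H$ with $A\not\leq H$. Then $F\not\leq H$, so $N\not\leq H$. In the action on the cosets of $H$, the image of $A$ is transitive and abelian, hence self-centralizing. But it is centralized by the non-abelian image of $N$. This contradiction proves the claim. So the elements of $X$ are non-trivial in $G/C$, whose unique minimal normal subgroup is $NC/C$, and we conclude by Lemma \ref{monolithic}.

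b) $N$ is an elementary abelian $r$-group. As $\frat(G)=1$, the subgroup $N$ has complements in $G$, and these are maximal subgroups. It suffices to show that each $x\in X$ lies in a proportion at most $1/(p+1)$ of them. We may assume that $x$ lies in a complement $H$, so that $x\in H\cap F=\frat(H)$. The complements correspond bijectively to the derivations $\delta\in\der(H,N)$, via $H_\delta=\{h\,\delta(h)\mid h\in H\}$, and $x\in H_\delta$ if and only if $\delta(x)=1$. The map $\delta\mapsto\delta(x)$ is a homomorphism, and it sends the inner derivations onto $[N,x]$. So the proportion is at most $1/|[N,x]|$.

The subgroup $\frat(H)\cap C_H(N)$ is normal in $G$ and contained in $\frat(H)$, hence it lies in $\frat(G)=1$. Thus $\frat(H)$ acts faithfully on $N$. Its Sylow $r$-subgroup is normal in $H$, so it acts trivially on the irreducible $H$-module $N$ and is therefore trivial. Consequently $x$ acts on $N$ non-trivially and coprimely, and $[N,x,x]=[N,x]\neq 1$. So $\langle x\rangle$ has a non-trivial orbit on $[N,x]\setminus\{1\}$. This orbit has length at least $p$, and $|[N,x]|\geq p+1$.
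\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a non-empty subset of $V(G)$ with $|X|\leq p$. We use induction on $|G|$, noting that no quotient of $G$ has order divisible by a prime smaller than $p$. The group $G/\frat(G)$ is non-cyclic and, by \eqref{vertices}, the image of $X$ consists of vertices of $\Delta(G/\frat(G))$. So by induction and Lemma \ref{criterion} we may assume that $\frat(G)=1$.

Suppose first that $G/N$ is non-cyclic for some minimal normal subgroup $N$, and put $F/N=\frat(G/N)$. Then $G/F$ is non-cyclic with trivial Frattini subgroup, so all its non-trivial elements belong to $V(G/F)$. By induction, there is a non-trivial coset $zF$ which is adjacent to $xF$ for all $x\in X\setminus F$ (if $X\subseteq F$, take any non-trivial coset). By Lemma \ref{avoid}, there is a maximal subgroup $M$ that avoids $X\cap F$ and satisfies $MN=G$. We may therefore choose the representative $z$ in $M$. Now $z$ is adjacent to the elements of $X\setminus F$ by Lemma \ref{criterion}, and to those of $X\cap F$ by Lemma \ref{transfer}, applied with $B=F$.

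We are left with the case in which every proper quotient of $G$ is cyclic. By Lemma \ref{key}, it suffices to find a maximal subgroup avoiding $X$. One certainly exists if $G$ has $p+1$ maximal subgroups with pairwise trivial intersections. If $G$ is abelian, then $G\cong C_p\times C_p$ has this property. Otherwise $N=G'$ is the unique minimal normal subgroup of $G$. If $N$ is non-abelian, then $p=2$ and we apply Lemma \ref{monolithic}. If $N$ is abelian, it has a non-trivial cyclic complement $H$, which is maximal and not normal, and so has $|N|$ conjugates. The intersection of two distinct conjugates is central in $G$ and does not contain $N$, so it is trivial. Finally $|N|\geq p+1$, because $H$ has a non-trivial orbit on $N\setminus\{1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diameter}]
By \eqref{vertices}, $V(G)$ is not empty, so $\Delta(G)$ has an edge. If $G$ is non-cyclic, the diameter is at most $2$ by Theorem \ref{main}. Let $G$ be cyclic and let $x,y\in V(G)$. Choose maximal subgroups $M$ and $B$ with $x\notin M$ and $y\notin B$. If one of them avoids $\{x,y\}$, then $x$ and $y$ have a common neighbour by Lemma \ref{key}. Otherwise $y\in M$ and $x\in B$, so $x$ and $y$ are adjacent by Lemma \ref{transfer}.

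It remains to decide when $\Delta(G)$ is complete. This clearly happens if $G$ is an elementary abelian $2$-group. Conversely, let $\Delta(G)$ be complete. If $x\in V(G)$ and $f\in\frat(G)$, then $xf$ and $x^{-1}$ are vertices not adjacent to $x$, so both equal $x$. Hence $\frat(G)=1$ and every vertex is an involution. As $|G|$ is not prime, all the elements of prime order are vertices. So $G$ is a $2$-group with trivial Frattini subgroup, and it is elementary abelian.
\end{proof}

\section{Finitely generated groups}

Theorem \ref{fg} is the combination of Propositions \ref{three} and \ref{sharp} below.

\begin{prop}\label{three}
If $G$ is finitely generated, any two vertices of $\Delta(G)$ are at distance at most $3$.
\end{prop}
\begin{proof}
Let $x,y\in V(G)$ and choose maximal subgroups $M$ and $M^*$ with $x\notin M$ and $y\notin M^*$. If $y\notin M$, then $x$ and $y$ have a common neighbour by Lemma \ref{key}(2). Otherwise $M\cap M^*$ is a proper subgroup of $M$. Let $K_x<M$ be as in Lemma \ref{key}(1) and choose $z\in M$ outside both $K_x$ and $M\cap M^*$. Then $z$ is adjacent to $x$. Since $M^*$ avoids $\{z,y\}$, the vertices $z$ and $y$ have a common neighbour.
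\end{proof}

We now construct a group for which the conclusion of Lemma \ref{monolithic} fails. Let $\Lambda=\{1,\dots,10\}$, $A=\alt(10)$ and $s=(1,2,\dots,9)$. A subgroup of $A$ containing $s$ either has $10$ as its only fixed point or is equal to $A$. Indeed, if it moves $10$ then it is $2$-transitive. The primitive groups of degree $10$ not containing $A$ are $\alt(5)$, $\sym(5)$ and the groups between $\psl_2(9)$ and $\mathrm{P\Gamma L}_2(9)$ (see \cite[Appendix B]{dm}), and none of them has an element of order $9$.

We consider permutations of $\mathbb Z^2\times\Lambda$, acting on the right. For $q\in\mathbb Z^2$, call $\Lambda_q=\{q\}\times\Lambda$ the \emph{fibre} over $q$, and let $A_q$ be the copy of $A$ that acts on $\Lambda_q$ and fixes all the other points. Let $N$ be the restricted direct product of the groups $A_q$. Define
$$(i,j,\lambda)^a=(i+1,j,\lambda),\qquad
(i,j,\lambda)^b=\begin{cases}(i,j+1,\lambda^s)&\text{if $i\geq 0$ and $j=0$,}\\ (i,j+1,\lambda)&\text{otherwise.}\end{cases}$$
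The permutations $ab$ and $ba$ differ only on the fibre over $(-1,0)$. So $a$ and $b$ define a near action of $\mathbb Z^2$, obtained by gluing copies of the plane along a half-line; near actions of this kind are studied by Cornulier \cite{near}.

For the rest of this section, let
$$G=\langle a,b,A_{(0,0)}\rangle.$$
This group is finitely generated and permutes the fibres by translations. It contains $N$ as a normal subgroup, and $a$ and $b$ commute modulo $N$. Hence $G/N\cong\mathbb Z^2$, and $N$ is the kernel of the action on the set of fibres.

Identify a function $\omega\colon\mathbb Z^2\to\Lambda$ with its graph in $\mathbb Z^2\times\Lambda$, and let $\Omega$ be the set of functions with $\omega(q)=10$ for all but finitely many $q$. Since $s$ fixes $10$, the group $G$ acts on $\Omega$, and $N$ is transitive.

\begin{lemma}\label{onepoint}
An element of $G\setminus N$ fixes at most one element of $\Omega$.
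\end{lemma}
\begin{proof}
If $g$ fixes $\omega\neq\omega'$, then the translation induced by $g$ preserves the finite non-empty set $\{q\mid\omega(q)\neq\omega'(q)\}$. So this translation is trivial.
\end{proof}

\begin{lemma}\label{supplement}
Every proper subgroup $K$ of $G$ with $KN=G$ fixes an element of $\Omega$.
\end{lemma}
\begin{proof}
Choose $a_1\in K\cap Na$ and $b_1\in K\cap Nb$. There is an integer $R\geq 1$ such that $a_1$ agrees with $a$, and $b_1$ with $b$, on all the fibres over points outside the square $Q=\{(i,j)\mid |i|,|j|<R\}$. Let $q_0=(-R,-R)$. Following the boundary of the square in the two directions, we find that $a_1^{2R}b_1^{2R}$ sends $(q_0,\lambda)$ to $(R,R,\lambda^s)$, while $b_1^{2R}a_1^{2R}$ sends it to $(R,R,\lambda)$. So the element
$$a_1^{2R}b_1^{2R}\bigl(b_1^{2R}a_1^{2R}\bigr)^{-1}\in K\cap N$$
induces $s$ on $\Lambda_{q_0}$.

Let $L_q\leq A$ be the group induced by $K\cap N$ on $\Lambda_q$. Since $K$ normalizes $K\cap N$ and is transitive on the fibres, the groups $L_q$ are permutation isomorphic. As $s\in L_{q_0}$, either they all equal $A$ or each of them has exactly one fixed point.

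Suppose that they all equal $A$. Take $1\neq n\in K\cap N$, let $\Sigma$ be the finite set of those $q$ at which $n$ has a non-trivial component, and let $q_1$ and $q_2$ be the lexicographically first and last elements of $\Sigma$. Then $\Sigma\cap(\Sigma+q_2-q_1)=\{q_2\}$. Choose $g\in K$ inducing the translation by $q_2-q_1$. Since $L_{q_2}=A$ is non-abelian and simple, there is $k\in K\cap N$ such that the components of $n$ and $n^{gk}$ at $q_2$ do not commute. Thus $[n,n^{gk}]$ is a non-trivial element of $K\cap A_{q_2}$. This subgroup is normalized by $K\cap N$, hence by $A_{q_2}$, so $A_{q_2}\leq K$. It follows that $N\leq K$ and $K=G$, a contradiction.

Therefore each $L_q$ has a unique fixed point $\omega(q)$, and $\omega(q_0)=10$. The graph of $\omega$ is the set of fixed points of $K\cap N$, so it is $K$-invariant. Let $q\notin Q$ and let $q'$ be $q+(1,0)$ or $q+(0,1)$. Invariance under $a_1$ and $b_1$ shows that $\omega(q)=10$ if and only if $\omega(q')=10$. The complement of $Q$ is connected in the square grid and contains $q_0$. So $\omega(q)=10$ for all $q\notin Q$, and $\omega\in\Omega$.
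\end{proof}

\begin{prop}\label{sharp}
The elements $x=(1,2,3)$ and $y=(4,5,6)$ of $A_{(0,0)}$ are vertices of $\Delta(G)$ at distance $3$.
\end{prop}
\begin{proof}
For $\omega\in\Omega$, the stabilizer $G_\omega$ is a proper subgroup with $G_\omega N=G$. A maximal subgroup containing it fixes an element of $\Omega$ by Lemma \ref{supplement}, and this element is $\omega$ by Lemma \ref{onepoint}. So $G_\omega$ is maximal. As $x$ and $y$ act non-trivially on $\Omega$, they lie outside $\frat(G)$ and belong to $V(G)$.

Let $z$ be adjacent to $x$, and let $K$ be a subgroup as in Lemma \ref{criterion} for this pair. Since $x\in N$, the proper subgroup $\langle K,z\rangle$ supplements $N$, so it fixes some $\omega\in\Omega$. As $G=\langle K,z,x\rangle$ does not fix $\omega$, neither does $x$. This means that $\omega(0,0)\in\{1,2,3\}$. If $z\in N$, then $KN=G$, and $\langle K,x\rangle$ fixes some $\omega'\in\Omega$, necessarily different from $\omega$. Then $K$ fixes both $\omega$ and $\omega'$, against Lemma \ref{onepoint}.

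So every neighbour of $x$ lies outside $N$ and has a unique fixed point $\omega\in\Omega$, which satisfies $\omega(0,0)\in\{1,2,3\}$. The same holds for $y$, with $\{4,5,6\}$ in place of $\{1,2,3\}$. Hence $x$ and $y$ are not adjacent and have no common neighbour. By Proposition \ref{three}, their distance is $3$.
\end{proof}

\section{Examples and questions}\label{last}

The proofs above give no control over the size of the minimal generating sets that they produce. If this size is prescribed, even connectivity can fail.

\begin{prop}\label{psl}
If $p$ is a prime with $p\equiv 23\pmod{60}$, then $\Delta_3(\psl_2(p))$ is not connected.
\end{prop}
\begin{proof}
Let $G=\psl_2(p)$ act on the projective line, and let $\mathcal T$ be the set of elements with exactly two fixed points. Their orders divide $(p-1)/2$, which is coprime to $30$. A point stabilizer has odd order $p(p-1)/2$, and each of its non-trivial elements has order $p$ or lies in $\mathcal T$. By Dickson's theorem \cite[II.8.27]{hup}, a proper subgroup of $G$ fixes a point, or is cyclic or dihedral of order dividing $p\pm1$, or is isomorphic to $\alt(4)$, $\sym(4)$ or $\alt(5)$. This has the following consequences for a proper subgroup $H$.
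\begin{enumerate}
\item[(a)] If $H$ contains an element of order $p$ with fixed point $\alpha$, then $H$ fixes $\alpha$.
\item[(b)] If $H$ contains an element of $\mathcal T$ with fixed points $\alpha$ and $\beta$, then $H$ fixes $\alpha$, fixes $\beta$, or stabilizes $\{\alpha,\beta\}$.
\end{enumerate}

Let $\{g,h,k\}$ be a minimal generating set of size $3$, where $g\in\mathcal T$ fixes $\alpha$ and $\beta$. We claim that $h,k\in\mathcal T$. By (b), each of $h$ and $k$ fixes one of $\alpha$, $\beta$ or interchanges them. Suppose that $h$ interchanges them. Then $h$ has even order, so it has no fixed point. The element $k$ cannot stabilize $\{\alpha,\beta\}$, so we may assume that it fixes $\alpha$ but not $\beta$. The proper subgroup $\langle h,k\rangle$ has no fixed point. By (a) we have $k\in\mathcal T$, and by (b) $h$ preserves the set of fixed points of $k$. But then $k$ fixes $\alpha^h=\beta$, a contradiction. So $h$, and likewise $k$, fixes one of $\alpha$, $\beta$. Since $G$ has no fixed point, the proper subgroup $\langle h,k\rangle$ fixes neither $\alpha$ nor $\beta$. By (a), neither $h$ nor $k$ has order $p$, and the claim follows.

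Thus no edge of $\Delta_3(G)$ joins $\mathcal T$ to its complement, and it remains to find vertices on both sides. Take distinct points $\alpha,\beta,\gamma$ and three elements of $\mathcal T$ whose sets of fixed points are $\{\alpha,\beta\}$, $\{\beta,\gamma\}$ and $\{\alpha,\gamma\}$. Any two of them have a common fixed point, and by (b) the three together generate $G$. So they form a minimal generating set. On the other hand, the stabilizer $D$ of $\{\alpha,\beta\}$ is dihedral of order $p-1$, and it is maximal by (b). Two involutions generating $D$ and an involution outside $D$ generate $G$. They form a minimal generating set, because $G$ is not dihedral, and they do not lie in $\mathcal T$.
\end{proof}

Although $\Delta(G)$ has diameter at most $2$, it can contain a large independent set with few neighbours, even when $G$ is finite and soluble.

\begin{prop}
For every prime $p\geq 13$ there is a group $G=C_p^3\rtimes\alt(4)$ such that $\Delta(G)$ is not Hamiltonian.
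\end{prop}
\begin{proof}
Let $H\cong\alt(4)$ be the subgroup of $\mathrm{GL}_3(p)$ generated by $\mathrm{diag}(1,-1,-1)$ and the permutation matrix of a $3$-cycle. It acts irreducibly on $N=\mathbb F_p^3$, and each of its $11$ non-trivial elements fixes exactly $p$ vectors. Let $G=N\rtimes H$. By the Schur--Zassenhaus theorem, the maximal subgroups of $G$ not containing $N$ are the $N$-conjugates of $H$. In particular $I=N\setminus\{1\}$ is contained in $V(G)$.

Suppose that $z$ is adjacent to $v\in I$, and let $X$ be a minimal generating set containing both. A maximal subgroup containing $X\setminus\{v\}$ does not contain $v$, so it is a conjugate of $H$. Hence $z$ is $N$-conjugate to a non-trivial element of $H$, and there are only $11p^2$ such elements. In a Hamiltonian cycle, the successors of the elements of $I$ would be $p^3-1$ distinct elements of this form. This is impossible, since $p^3-1>11p^2$.
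\end{proof}

The graph $\Delta_u(G)$ is connected whenever $G$ is finite and $u=d(G)\geq 3$ \cite{rank}, whereas the groups in Proposition \ref{psl} have $u=3$ and $d(G)=2$. For $u=2$ the problem is the conjecture on the connectivity of the generating graph (see \cite[Conjecture 1]{rank}), which our examples do not affect. We have no example with $u>3$.

\begin{question}
Is there, for every $u\geq 4$, a finite group $G$ such that $\Delta_u(G)$ is not connected?
\end{question}

Proposition \ref{sharp} shows that any proof of Corollary \ref{diameter} must use finiteness. Ours uses it for insoluble groups through Lemma \ref{monolithic}, and it would be interesting to know whether less is enough.

\begin{question}
Can Lemma \ref{monolithic} be proved without the classification of finite simple groups?
\end{question}

\end{document}
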